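\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\lec{\lesssim}
\def\div{\mathop{\rm div}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}
\def\hh{{\rm h}}
\def\bd{\bar\partial}
\def\RR{\mathcal R}
\def\HH{\mathcal H}
\def\qq{\mathfrak q}
\def\mm{\mathfrak m}

\title{Global smooth solutions for a compressible inviscid flow\\ interacting with a damped elastic plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional compressible Euler equations in a periodic channel whose upper wall is a freely moving elastic plate. The fluid has no dissipation, and under a rigid wall arbitrarily small smooth disturbances can form shocks. We prove that any amount of friction in the plate prevents this. Small irrotational perturbations of the rest state, or of a uniform subsonic stream below the divergence speed of the plate, generate global smooth solutions, which converge faster than any power of time. If the initial vorticity has size $\delta$, the solution exists for a time of order at least $1/\delta$. The smallness is measured in a high Sobolev norm, and we show that smallness in $C^1$ does not suffice.
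\end{abstract}

\section{Introduction}

In this paper, we study the long time behavior of a barotropic inviscid fluid in a three-dimensional periodic channel with a rigid bottom and an elastic top. The top is a free boundary, and its height solves a damped plate equation driven by the pressure. Kukavica, Ne\v casov\'a, and Tuffaha~\cite{KNT} introduced this system and proved local-in-time a~priori estimates for it. We ask whether dissipation located in the plate alone can keep the fluid smooth for all time. We show that it can, for small irrotational data, provided the damping acts on every mode of the plate.

Smooth solutions of the compressible Euler equations typically break down, even when they are small and irrotational \cite{L,Si,C}. In a channel with two rigid walls, a periodic plane wave of amplitude $\epsilon$ does so at a time of order $1/\epsilon$, by a theorem of Lax~\cite{L}. Global solutions are known when friction acts inside the fluid~\cite{STW} or when the gas expands~\cite{HJ}. For quasilinear wave equations, they are also known under absorbing boundary conditions \cite{GL,Q}, which remove a fixed fraction of the energy at all frequencies. For the local theory of a compressible liquid with a free surface, see \cite{Li,T,LZ}.

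The interaction of a plate with an incompressible inviscid fluid was treated locally in time in \cite{KT,AyKT,BKMT}, and global weak solutions for irrotational flow were obtained in~\cite{AKT}. When the fluid is viscous, small solutions decay; see \cite{BKLM} and the references therein. For inviscid compressible flow, the long time results known to us concern a linearized fluid in a fixed domain, as in the works \cite{W,LW} on subsonic flutter. To our knowledge, Theorem~\ref{T1} below is the first global existence theorem for the compressible Euler equations with an elastic free boundary in more than one dimension.

The main difficulty is that a plate is almost rigid for short waves, which are the ones responsible for shocks. Formally, with the damping of~\cite{KNT}, an oblique wave of frequency $\lambda$ loses only a fraction of order $\lambda^{-4}$ of its energy at each reflection. In addition, horizontal rays never meet the plate. The absence of uniform decay is familiar from linear structural acoustics \cite{MZ,MQ}. It has a nonlinear counterpart: Theorem~\ref{T3} shows that data which are arbitrarily small in $C^1$ may still break down, in contrast with~\cite{GL}.

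Our results also cover flow along the plate. The admissible speeds are given by the explicit condition \eqref{stab}, which marks the threshold for decay of the linearized system. For rotational data, we bound the lifespan from below in terms of the vorticity alone, in the spirit of the work of Ionescu and Lie~\cite{IL} on the Euler--Maxwell system. The damping $-\Delta_\hh w_t$ used in~\cite{KNT} misses exactly one mode of the plate, its mean height. An arbitrarily small friction on this mode suffices for Theorem~\ref{T1}. Without it, solutions need not decay. In that case we obtain the lifespan $\epsilon^{-2}$ for irrotational data with vanishing horizontal averages (Theorem~\ref{T2}), and we leave global existence open.

The proof has two main ingredients. The first is an energy inequality for the free boundary problem which loses no derivatives and in which every error term is at least cubic. It uses the energy in the frame of the plate, known from linear potential flow \cite{W,LW}. We adapt that energy to variable coefficients and rotational flow through a weighted Helmholtz decomposition. As in~\cite{KNT}, rough boundary terms are moved to the interior and integrated by parts in time. The second ingredient is a polynomial resolvent bound. By a theorem of Borichev and Tomilov~\cite{BT}, it yields integrable decay at the cost of finitely many time derivatives. The two are combined by pairing a bounded high norm with a decaying low norm, a scheme which goes back to~\cite{KP} and was used for viscous surface waves in~\cite{GT}.

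We state the results in Section~\ref{sec2} and discuss the data in Section~\ref{sec3}. Sections~\ref{sec4} and~\ref{sec5} contain the energy estimates. Since \cite{KNT} is restricted to a~priori bounds, we construct local solutions in Section~\ref{sec6}. Sections~\ref{sec7} and~\ref{sec8} control the acoustic and vortical parts of the low norm, and Section~\ref{sec9} closes the argument. The breakdown result is proven in Section~\ref{sec10}.

\section{Model}\label{sec2}

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. The subscript $\hh$ refers to the two horizontal components. The fluid occupies
\[
\Omega(t)=\{x\in\mathbb T^2\times\mathbb R:\ 0<x_3<\ell+w(x_\hh,t)\},
\]
where $\ell>0$. Its velocity $\mathbf u$ and density $\rho$ satisfy
\[
\mathbf u_t+\mathbf u\cdot\nabla\mathbf u+\rho^{-1}\nabla p=0,\qquad \rho_t+\div(\rho\mathbf u)=0 .
\]
On the bottom $\mathbf u_3=0$, while on the top
\[
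w_t=\mathbf u\cdot(-\nabla_\hh w,1),\qquad mw_{tt}+B\Delta_\hh^2w+Dw_t=p ,
\]
with constants $m,B>0$. The pressure $p=p(\rho)$ is smooth with $p'>0$. It is measured relative to the exterior pressure, and we assume that it vanishes at some density. We choose units so that $p(1)=0$ and $p'(1)=1$.

The damping $D$ is a Fourier multiplier with a real even symbol $d$ such that
\begin{equation}\label{damp}
d(0)\geq0,\qquad c_1|\xi|^{2\theta}\leq d(\xi)\leq c_2|\xi|^2,\quad \xi\in2\pi\mathbb Z^2\setminus\{0\},
\end{equation}
for some $c_1,c_2>0$ and $\theta\in[0,1]$. The main examples are pure friction $D=d_0>0$, for which $\theta=0$, and $D=d_0-\Delta_\hh$, for which $\theta=1$. The plate equation of~\cite{KNT} is the second example with $d_0=0$.

For a constant vector $U=(U_1,U_2,0)$, the uniform stream $(\mathbf u,\rho,w)=(U,1,0)$ is a solution. We assume that
\begin{equation}\label{stab}
|U|<1\qquad\text{and}\qquad (U\cdot\xi)^2<B|\xi|^4\mu_\xi\tanh(\ell\mu_\xi),\quad \xi\in2\pi\mathbb Z^2\setminus\{0\},
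\end{equation}
where $\mu_\xi=(|\xi|^2-(U\cdot\xi)^2)^{1/2}$. This is an open condition on $(U,\ell)$, and it holds for $U=0$. It says that the stream is subsonic and slower than the speed at which the plate first admits a static deflection, called the divergence speed.

To fix the domain, let $\Omega=\mathbb T^2\times(0,\ell)$, with bottom $\Gamma_0$ and top $\Gamma_1$, and set
\[
\psi=\frac{x_3}{\ell}\,w,\qquad \eta=x+\psi e_3,\qquad a=(\nabla\eta)^{-1},\qquad J=1+\partial_3\psi,\qquad \nu=(-\nabla_\hh\psi,1).
\]
We write $\nabla_a=a^T\nabla$, with the corresponding operators $\div_a$ and $\curl_a$. The unknowns are the velocity $v=\mathbf u\circ\eta$ and the enthalpy $h=\int_1^{\rho\circ\eta}\varrho^{-1}p'(\varrho)\,d\varrho$. The density $R=R(h)$ and the pressure $q=q(h)$ satisfy $q'=R$, $q(0)=0$, and $R(0)=R'(0)=1$. With
\[
W=a(v-\eta_t)=\bigl(v_\hh,\ J^{-1}(v\cdot\nu-\psi_t)\bigr),\qquad Q=\partial_t+W\cdot\nabla,
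\]
the system becomes
\begin{equation}\label{sys}
\begin{aligned}
&Qv+\nabla_ah=0,\qquad \frac{R'}{R}Qh+\div_av=0&&\text{in }\Omega,\\
&mw_{tt}+B\Delta_\hh^2w+Dw_t=q(h)&&\text{on }\Gamma_1,\\
&W_3=0&&\text{on }\Gamma_0\cup\Gamma_1,
\end{aligned}
\end{equation}
with $(v,h,w,w_t)=(v_0,h_0,w_0,w_1)$ at $t=0$. A smooth solution is one which is $C^\infty$ up to the boundary and has $J>0$. The vorticity is $\omega=\curl_av$.

Let $\partial=(\partial_t,\nabla)$ and $\bd=(\partial_t,\partial_1,\partial_2)$. We denote by $\|\cdot\|$ the $L^2$ norm over $\Omega$ or $\Gamma_1$, and we set $|f|_j=\sum_{|\alpha|\leq j}\|\partial^\alpha f(t)\|$. Functions on $\Gamma_1$ are also viewed as functions on $\Omega$ independent of $x_3$. For a triple $\Xi=(u,r,z)$, let
\[
e(\Xi)=\|u\|+\|r\|+\|z\|_{H^2(\Gamma_1)}+\|z_t\|,\qquad
\|\Xi\|_j=|u|_j+|r|_j+\sum_{|\alpha|\leq j}e(\bd^\alpha\Xi).
\]
The size of a solution is measured by
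\[
E_j(t)=\|(v-U,h,w)(t)\|_j .
\]
We normalize the data by
\begin{equation}\label{norm}
\int_\Omega JR\,\Big|_{t=0}=\ell,\qquad \int_{\Gamma_0}v_0=U .
\end{equation}
These conditions only select the limiting stream; see Section~\ref{sec3}, where compatible data are also defined. Finally, fix an integer $s$ such that
\[
\sigma=\frac{s-4}{6-2\theta}>1 .
\]
Thus one may take $s=9$ if $\theta=1$, and $s=11$ in all cases.

\begin{Theorem}[Global existence and decay]\label{T1}
Assume \eqref{damp}, \eqref{stab}, and $d(0)>0$. There exist $\epsilon_0,C>0$, locally uniform in $(U,\ell)$, with the following property. Let the data be smooth and compatible, satisfy \eqref{norm}, and have $\epsilon=E_s(0)\leq\epsilon_0$. Set $\delta=\|\omega(0)\|_{H^2}$.

(i) The system \eqref{sys} has a unique smooth solution for $0\leq t<1/(C\delta)$, and on this interval
\begin{equation}\label{main}
E_s(t)\leq C\epsilon,\qquad E_3(t)\leq C\epsilon(1+t)^{-\sigma}+C\delta .
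\end{equation}

(ii) If $\omega(0)=0$, the solution is global, and $t^NE_j(t)\to0$ as $t\to\infty$ for all $j$ and $N$.
\end{Theorem}

The next statement applies to the plate equation of~\cite{KNT} without any change. We denote the horizontal average by $\langle\cdot\rangle$.

\begin{Theorem}[Undamped mean height]\label{T2}
If $d(0)=0$, then Theorem~\ref{T1}(i) holds with $\delta$ replaced by
\[
\delta_*=\delta+\epsilon^2+\|\langle v_0\cdot e_3\rangle\|_{H^3}+\|\langle h_0\rangle\|_{H^3}+|\langle w_1\rangle| .
\]
\end{Theorem}

The last theorem shows that $E_s(0)$ cannot be replaced by a weak norm. Its assumption on $p$ holds for all polytropic gases.

\begin{Theorem}[Breakdown]\label{T3}
Assume \eqref{damp}, $U=0$, and $p''(1)>-2$, and let $s'<5/2$. There are irrotational $v_0\in C_c^\infty(\Omega)$, arbitrarily small in $C^1\cap H^{s'}$, such that \eqref{sys} has no global smooth solution with the data $(v_0,0,0,0)$.
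\end{Theorem}

\section{Initial data}\label{sec3}

The first two lines of \eqref{sys} express $v_t$, $h_t$, and $w_{tt}$ through $(v,h,w,w_t)$ and their spatial derivatives. Smooth data therefore determine all time derivatives at $t=0$, and this gives a meaning to $E_s(0)$. The data are \emph{compatible} if
\[
\partial_t^jW_3|_{t=0}=0\quad\text{on }\Gamma_0\cup\Gamma_1,\qquad j\geq0,
\]
which is necessary for a smooth solution to exist. For instance, this holds if $w_0=w_1=0$ and $(v_0-U,h_0)\in C_c^\infty(\Omega)$. Estimating $\partial_t^j(v-U,h)(0)$ in $H^{2s-2j}$ and $\partial_t^jw(0)$ in $H^{2s+2-2j}$ inductively, we see that $E_s(0)$ is small whenever $(v_0-U,h_0,w_0,w_1)$ is small in $H^{2s}\times H^{2s}\times H^{2s+2}\times H^{2s}$.

Suppose that compatible data satisfy $E_s(0)=\epsilon$ but not \eqref{norm}. The two integrals in \eqref{norm} define a pair $(U',\ell')$ within $O(\epsilon)$ of $(U,\ell)$. Replace $w$ by $w+\ell-\ell'$ and rescale $x_3$. The same physical data then satisfy \eqref{norm} relative to $(U',\ell')$ and have size $O(\epsilon)$. Since $\epsilon_0$ is locally uniform, Theorem~\ref{T1} applies to all sufficiently small compatible perturbations of the stream.

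\section{Preliminary estimates}\label{sec4}

From now on, \eqref{damp} and \eqref{stab} are in force. All coefficients in \eqref{sys} are smooth functions of
\[
V=(v-U,h,\partial\psi),
\]
with no other dependence on $(x,t)$. At $V=0$ we have $a=I$ and $W=U$. Note also that $|V|_j\lec E_j\lec|V|_{j+1}$.

We call a smooth triple $(v,h,w)$, not necessarily a solution, \emph{admissible} if $W_3=0$ on $\partial\Omega$ and
\begin{equation}\label{small}
\|V\|_{L^\infty(\Omega)}+\|V\|_{H^1(\Gamma_1)}<\epsilon_1
\end{equation}
at each time. The small constant $\epsilon_1$ is fixed below and does not depend on the order of differentiation. We choose $\epsilon_2>0$ so that $E_3\leq\epsilon_2$ implies \eqref{small} and $|V|_3\leq1$.

We denote by $\RR_j$ any finite sum, or finite list, of terms
\[
C(V)\,\partial^{\beta_1}V\cdots\partial^{\beta_n}V,\qquad n\geq2,\quad \sum_i|\beta_i|\leq j+1,\quad \max_i|\beta_i|\leq j,
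\]
with $C$ smooth. Thus $\RR_j$ is at least quadratic, and $\partial\RR_j=\RR_{j+1}$. On a time interval $I$, the quantities $N_i=\sup_I|V|_i$ satisfy
\begin{equation}\label{interp}
N_i\lec N_3^{(j-i)/(j-3)}N_j^{(i-3)/(j-3)},\qquad 3\leq i\leq j,\quad j>3,
\end{equation}
with a constant depending on $j$ and on a lower bound for $|I|$. This is the usual interpolation inequality, obtained by extending in $(x_3,t)$ and mollifying in all variables.

\begin{Lemma}\label{Lprod}
Assume \eqref{small}, and let $j\geq3$.

(i) If $|V|_j\lec1$, then $\|\RR_j\|\lec|V|_j^2$.

(ii) If $N_3\leq1$, then $\sup_I\|\RR_j\|\lec N_3N_j$, with a constant depending on a lower bound for $|I|$.
\end{Lemma}

\begin{proof}
Let $b_1\geq\dots\geq b_n$ be the orders of the factors. If $j=3$ and $b_1=b_2=2$, we place these two factors in $L^4$. In all other cases $b_2+2\leq j$, and the term is bounded by $|V|_{b_1}\prod_{i\geq2}|V|_{b_i+2}$. This proves (i), as well as (ii) for $j=3$. For $j\geq4$, the inequality \eqref{interp} bounds the product by $N_3^{n-\vartheta}N_j^\vartheta$, where
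\[
(j-3)\vartheta=(b_1-3)_++\sum_{i\geq2}(b_i-1)_+ .
\]
The right side is at most $j-3$. Indeed, this is clear if $b_2=0$; it follows from $\sum b_i\leq j+1$ if $b_1\geq3$ and $b_2\geq1$; and if $b_1\leq2$, the sum is at most $\lfloor(j+1)/2\rfloor-1$. Hence $\vartheta\leq1$, and (ii) follows.
\end{proof}

The principal part of the linearization of \eqref{sys} at an admissible triple is the following system for $\Xi=(u,r,z)$:
\begin{equation}\label{lin}
\begin{aligned}
&Qu+\nabla_ar=f_1,\qquad \frac{R'}{R}Qr+\div_au=f_2&&\text{in }\Omega,\\
&mz_{tt}+B\Delta_\hh^2z+Dz_t=Rr+f_3,\qquad u\cdot\nu=Qz+g&&\text{on }\Gamma_1,\\
&u_3=0&&\text{on }\Gamma_0 .
\end{aligned}
\end{equation}
The datum $g$ is always given as a function on $\Omega$, and its norms are taken there.

\begin{Lemma}\label{Lnormal}
If $\epsilon_1$ is small, the first line of \eqref{lin} implies
\begin{equation}\label{normal}
\partial_3(u,r)=C_1(V)\,\bd(u,r)+C_2(V)\,(\curl_au,f_1,f_2),
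\end{equation}
with smooth matrices $C_1,C_2$. Consequently, admissible solutions of \eqref{sys} satisfy
\begin{equation}\label{recover}
E_j\lec\sum_{|\alpha|\leq j}e\bigl(\bd^\alpha(v-U,h,w)\bigr)+|\omega|_{j-1}+\|\RR_{j-1}\|,\qquad j\geq1 .
\end{equation}
\end{Lemma}

\begin{proof}
Consider the third component of the first equation, the second equation, and the horizontal components of $\curl_au$. At $V=0$, they determine $\partial_3r$, $\partial_3u_3$, and $\partial_3u_\hh$, respectively. The same $4\times4$ system is then invertible for small $|V|$, which gives \eqref{normal}. For \eqref{recover}, take $(u,r)=(v-U,h)$, so that $f_1=0$ and $f_2=0$. Differentiate \eqref{normal} and use induction on the number of normal derivatives. Every term in which a derivative falls on $C_1$ or $C_2$ is of the form $\RR_{j-1}$.
\end{proof}

The condition \eqref{stab} enters through the quadratic form
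\[
\qq(\phi,z)=\int_\Omega\bigl(|\nabla\phi|^2-|U\cdot\nabla\phi|^2\bigr)+B\|\Delta_\hh z\|^2+2\,{\rm Re}\int_{\Gamma_1}\bar z\,U\cdot\nabla\phi .
\]
The last integral, and similar ones below, are bounded using the trace inequality
\begin{equation}\label{trace}
\Bigl|\int_{\Gamma_1}f\,\partial_i\phi\Bigr|\lec\|f\|_{H^{1/2}(\Gamma_1)}\|\nabla\phi\|_{L^2(\Omega)},\qquad i=1,2 .
\end{equation}

\begin{Lemma}\label{Lcoer}
We have $\qq(\phi,z)\gtrsim\|\nabla\phi\|^2+\|\Delta_\hh z\|^2$.
\end{Lemma}

\begin{proof}
The form is diagonal in the horizontal frequency $\xi$, and the case $\xi=0$ is trivial. For $\xi\neq0$,
\begin{equation}\label{cosh}
\int_0^\ell\bigl(|\phi'|^2+\mu_\xi^2|\phi|^2\bigr)\geq\mu_\xi\tanh(\ell\mu_\xi)\,|\phi(\ell)|^2,
\end{equation}
with equality for $\phi=\cosh(\mu_\xi x_3)$. Since $\mu_\xi\gtrsim|\xi|$, the ratio of the two sides of the second inequality in \eqref{stab} tends to zero as $|\xi|\to\infty$. Its supremum $\kappa^2$ is thus less than one. The cross term is at most $\kappa$ times the sum of the other two terms, and the lemma follows.
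\end{proof}

\section{A~priori estimates}\label{sec5}

\subsection{Energy inequality for the linearized system}

The essential feature of the next inequality is the factor $|V|_3$ in front of $e$.

\begin{Lemma}\label{Lenergy}
Let $(v,h,w)$ be admissible on $[0,T]$, with $\epsilon_1$ small. For every smooth solution of \eqref{lin}, the quantity $e=e(\Xi)$ satisfies
\begin{equation}\label{energy}
e(t)\lec e(0)+\|g(0)\|+\int_0^t\Sigma,\qquad \Sigma=|V|_3\,e+\|f_1\|+\|f_2\|+\|f_3\|+|g|_1 .
\end{equation}
The constant depends on an upper bound for $|V|_3$, but not on $T$.
\end{Lemma}

\begin{proof}
The first derivatives of all coefficients are $O(|V|_3)$ in the norm $|\cdot|_2$, and hence in $L^\infty$. Set
\[
\tilde u=(\nabla\eta)^Tu,\qquad G=JRaa^T,\qquad k=JR',\qquad \zeta=Rz,\qquad (\mathcal L\tilde u)_i=Q\tilde u_i+\partial_iW\cdot\tilde u .
\]
Then $\mathcal L\nabla\phi=\nabla Q\phi$ for every $\phi$, and $(G\tilde u)_3=Ru\cdot\nu$. The fluid equations and the kinematic conditions become
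\begin{equation}\label{geo}
\begin{aligned}
&\mathcal L\tilde u+\nabla r=F_1,\qquad \partial_t(kr)+\div(krW+G\tilde u)=F_2\quad\text{in }\Omega,\\
&(G\tilde u)_3=\zeta_t+\div_\hh(\zeta W_\hh)+g_1\quad\text{on }\Gamma_1,\qquad (G\tilde u)_3=0\quad\text{on }\Gamma_0 .
\end{aligned}
\end{equation}
Here $F_1-(\nabla\eta)^Tf_1$ and $F_2-JRf_2$ are linear in $(u,r)$ with coefficients of the form $C(V)\partial V$, while
\[
g_1=Rg-\bigl(R_t+\div_\hh(RW_\hh)\bigr)z .
\]
Therefore $\|F_1\|+\|F_2\|+|g_1|_1+|R_tz|_1\lec\Sigma$.

\emph{Step 1: the vortical part.} At each time, solve a Neumann problem to write
\[
\tilde u=\nabla\phi+b,\qquad \int_\Omega\phi=0,\qquad \int_\Omega Gb\cdot\nabla\chi=0\quad\text{for all }\chi\in H^1(\Omega).
\]
Then $\|\nabla\phi\|+\|b\|$ is comparable to $\|u\|$. With $\pi=Q\phi+r$, the first equation in \eqref{geo} reads
\begin{equation}\label{beq}
\mathcal Lb+\nabla\pi=F_1 .
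\end{equation}
We have $G\mathcal Lb=Q(Gb)+O(|V|_3|b|)$, and $\partial_t(Gb)$ is orthogonal to gradients. Since $W$ is tangent to $\partial\Omega$,
\[
\int_\Omega(W\cdot\nabla)(Gb)\cdot\nabla\pi=-\int_\Omega Gb\cdot\nabla(W\cdot\nabla\pi)+O\bigl(|V|_3\|b\|\|\nabla\pi\|\bigr),
\]
and the integral on the right vanishes. Testing \eqref{beq} first with $G\nabla\pi$ and then with $b$, we obtain
\begin{equation}\label{pi}
\|\nabla\pi\|\lec\Sigma,\qquad \frac{d}{dt}\|b\|^2\lec e\,\Sigma .
\end{equation}

\emph{Step 2: the acoustic part and the plate.} Let $P=r+W\cdot\nabla\phi$, so that $\|P\|\lec e$ and $\nabla P=\nabla\pi-\nabla\phi_t$. Test the second equation in \eqref{geo} with $P$. The contribution of $Gb$ vanishes, and \eqref{pi} gives
\[
\frac{d}{dt}\int_\Omega\Bigl(\frac k2r^2+krW\cdot\nabla\phi+\frac12G\nabla\phi\cdot\nabla\phi\Bigr)
=-\int_{\Gamma_1}\bigl(\zeta_t+\div_\hh(\zeta W_\hh)+g_1\bigr)P+O(e\Sigma).
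\]
Testing the plate equation with $z_t$ and using $D\geq0$, we get
\[
\frac12\frac{d}{dt}\bigl(m\|z_t\|^2+B\|\Delta_\hh z\|^2\bigr)\leq\int_{\Gamma_1}(\zeta_t-R_tz)\,r+O(e\Sigma).
\]
The leading boundary terms combine into
\begin{align*}
\int_{\Gamma_1}\Bigl(\zeta_t(r-P)+\zeta W\cdot\nabla P\Bigr)
&=-\frac{d}{dt}\int_{\Gamma_1}\zeta W\cdot\nabla\phi+\int_{\Gamma_1}\zeta\,(W_t\cdot\nabla\phi+W\cdot\nabla\pi).
\end{align*}
Both $W$ and $W_t$ are horizontal on $\Gamma_1$, so the last integral is $O(e\Sigma)$ by \eqref{trace} and \eqref{pi}.

\emph{Step 3: the remaining boundary terms.} Set $g_2=(x_3/\ell)(g_1+R_tz)$. The remaining terms equal
\[
-\int_{\Gamma_1}g_2P+\int_{\Gamma_1}R_tz\,W\cdot\nabla\phi ,
\]
and the second integral is $O(e\Sigma)$ by \eqref{trace}. For the first, we write
\[
\int_{\Gamma_1}g_2P=\int_\Omega\partial_3(g_2P)
=-\frac{d}{dt}\int_\Omega g_2\partial_3\phi+\int_\Omega\bigl(P\partial_3g_2+g_2\partial_3\pi+\partial_tg_2\,\partial_3\phi\bigr).
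\]
The last integral is $O((e+\|g_2\|)\Sigma)$.

\emph{Step 4: conclusion.} To control the mean of $z$, note that the time derivative of $\int_\Omega kr+\int_{\Gamma_1}\zeta$ equals $\int_\Omega F_2-\int_{\Gamma_1}g_1=O(\Sigma)$. Define
\begin{align*}
\mathcal E={}&\int_\Omega\bigl(kP^2+G\nabla\phi\cdot\nabla\phi-k(W\cdot\nabla\phi)^2+|b|^2\bigr)+m\|z_t\|^2+B\|\Delta_\hh z\|^2\\
&+2\int_{\Gamma_1}\zeta W\cdot\nabla\phi+\Bigl(\int_\Omega kr+\int_{\Gamma_1}\zeta\Bigr)^2 .
\end{align*}
Regard $\mathcal E$ as a quadratic form in $(r,\nabla\phi,b,z,z_t)$. At $V=0$ it is comparable to $e^2$, by Lemma~\ref{Lcoer}. By \eqref{small} and \eqref{trace}, a general $V$ changes it by $O(\epsilon_1e^2)$. Thus $\mathcal E\sim e^2$ for small $\epsilon_1$. We have shown that
\[
\frac{d}{dt}\Bigl(\mathcal E-2\int_\Omega g_2\partial_3\phi\Bigr)\lec(e+\|g_2\|)\,\Sigma .
\]
Let $\Theta(t)$ be the right side of the inequality in \eqref{energy}. Since $\|\partial_tg_2\|\lec\Sigma$, we have $\|g_2\|\lec\Theta$. Integration then yields $\sup_{[0,t]}e^2\lec\Theta(t)^2+\Theta(t)\sup_{[0,t]}e$, which proves the lemma.
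\end{proof}

\subsection{Higher order estimates}

\begin{Lemma}\label{Lhigh}
Let $(v,h,w)$ be a smooth solution of \eqref{sys} with $E_3\leq\epsilon_2$ on $[t_0,t]$. For every $j\geq3$,
\begin{equation}\label{high}
E_j(t)\lec E_j(t_0)+\|\RR_j(t_0)\|+\int_{t_0}^t\bigl(E_3E_j+\|\RR_j\|\bigr),
\end{equation}
with a constant independent of $t_0$ and $t$.
\end{Lemma}

\begin{proof}
For $|\alpha|\leq j$, the triple $\bd^\alpha(v-U,h,w)$ solves \eqref{lin} with $f_1,f_2$ of the form $\RR_j$ and $f_3,g$ of the form $\RR_{j-1}$. For $\alpha\neq0$, this follows from the Leibniz rule. In particular, when the kinematic condition $v_3=\psi_t+v_\hh\cdot\nabla_\hh\psi$ is differentiated, the two extreme terms from the product are contained in $u\cdot\nu$ and $Qz$. For $\alpha=0$, we have $f_1=0$, $f_2=0$, $f_3=q-Rh$, and $g=-(v-U)_\hh\cdot\nabla_\hh\psi$. Since
\[
\|\RR_{j-1}\|_{L^2(\Gamma_1)}\lec|\RR_{j-1}|_1\lec\|\RR_j\|,
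\]
Lemma~\ref{Lenergy} bounds the first term on the right of \eqref{recover} as required.

Since the flow is barotropic, the vorticity satisfies
\begin{equation}\label{vort}
Q\omega=\omega\cdot\nabla_av-\omega\div_av .
\end{equation}
Hence $Q\partial^\beta\omega=\RR_j$ for $|\beta|\leq j-1$. The field $W$ is tangent to $\partial\Omega$ and $|\div W|\lec E_3$, so the $L^2$ estimate for this transport equation bounds the second term in \eqref{recover}. For the third, we integrate $\partial_t\RR_{j-1}=\RR_j$ in time.
\end{proof}

\section{Construction of local solutions}\label{sec6}

We use the Nash--Moser theorem, as is common for characteristic free boundaries; cf.~\cite{T}. A smooth function on $[0,T]\times\bar\Omega$ or $[0,T]\times\Gamma_1$ is called \emph{flat} if it vanishes to infinite order at $t=0$.

Fix an admissible triple on $[0,T]$. Let $K_i=1+\|V\|_{C^{i+3}([0,T]\times\bar\Omega)}$, and for $f=(f_1,f_2,f_3,g)$ let
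\[
[f]_j=|f_1|_j+|f_2|_j+|f_3|_j+|g|_{j+1}.
\]
A linear differential expression $L'\Xi$ is of \emph{lower order} if $[L'\Xi]_j\lec\sum_{i\leq j}K_{j-i}\|\Xi\|_i$ for every $j$.

\begin{Lemma}\label{Llin}
Let $L'$ be of lower order and let $f$ be flat. The system \eqref{lin} with the right side $f+L'\Xi$ has a unique flat solution, and
\begin{equation}\label{tame}
\sup_{[0,T]}\|\Xi\|_j\lec\|f\|_{C^{j+1}}+K_j\|f\|_{C^1},\qquad j\geq0,
\end{equation}
with constants which are uniform for bounded $K_0$.
\end{Lemma}

\begin{proof}
\emph{Step 1: the estimate.} Let $\Xi$ be a flat solution. Apply Lemma~\ref{Lenergy} to $\bd^\alpha\Xi$ for $|\alpha|\leq j$. Next, since $\curl_a\nabla_a=0$, the function $Q\curl_au$ equals $\curl_a$ of the right side of the first equation, plus terms $C(V)\partial V\,\nabla u$. We estimate its derivatives up to order $j-1$ by transport. Finally, we recover the normal derivatives from \eqref{normal}, and write the terms of order less than $j$ as integrals of their time derivatives. In each commutator, a quantity controlled by $\|\Xi\|_i$ or $[f]_i$, with $i\leq j$, is multiplied by at most $j-i+2$ derivatives of a coefficient. Therefore,
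\[
\|\Xi(t)\|_j\lec\sum_{i\leq j}K_{j-i}\int_0^t\bigl([f]_i+\|\Xi\|_i\bigr).
\]
Gronwall's lemma, induction on $j$, and the interpolation inequality $K_iK_l\lec K_0K_{i+l}$ give
\begin{equation}\label{volt}
\|\Xi(t)\|_j\lec\sum_{i\leq j}K_{j-i}\int_0^t[f]_i .
\end{equation}
This implies uniqueness and, by one more interpolation, \eqref{tame}.

It also shows that solvability for one choice of $L'$ implies solvability for every other choice. Indeed, we may iterate on the difference of the two expressions, and by \eqref{volt} the $n$-th increment is $O((C_jT)^n/n!)$ in $\|\cdot\|_j$. It therefore suffices to solve \eqref{geo} together with the plate equation, for given flat $F_1,F_2,g_1,f_3$.

\emph{Step 2: reduction to a second order system.} Solve $\mathcal Lb=F_1$, $b(0)=0$, along the characteristics of $W$, and seek $\tilde u=b+\nabla\phi$ and $r=-Q\phi$. The first equation in \eqref{geo} then holds identically. For $X=(\phi,z)$ and test functions $X'=(\chi,y)$ in $\mathcal V=H^1(\Omega)\times H^2(\Gamma_1)$, the remaining equations have the weak form
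\[
\int_\Omega k\phi_{tt}\chi+\int_{\Gamma_1}(mz_{tt}+Dz_t)y+\mathfrak s(X_t,X')+\mathfrak b(X,X')
+\int_\Omega\bigl(k_t\phi_t+(kW)_t\cdot\nabla\phi\bigr)\chi-\int_{\Gamma_1}R_tz\chi=\mathfrak f(X').
\]
Here $\mathfrak f$ is given by flat interior and boundary data, and
\begin{align*}
\mathfrak s(X,X')&=\int_\Omega kW\cdot(\chi\nabla\phi-\phi\nabla\chi)+\int_{\Gamma_1}R(\phi y-z\chi),\\
\mathfrak b(X,X')&=\int_\Omega(G-kW\otimes W)\nabla\phi\cdot\nabla\chi+\int_{\Gamma_1}\bigl(B\Delta_\hh z\,\Delta_\hh y+RW\cdot(z\nabla\chi+y\nabla\phi)\bigr).
\end{align*}
The form $\mathfrak s$ is skew-symmetric. The form $\mathfrak b$ is symmetric, and by Lemma~\ref{Lcoer} it is coercive on $\mathcal V$ modulo the $L^2$ norm.

\emph{Step 3: existence and regularity.} Take Galerkin approximations with zero initial data; they are flat in $t$. Differentiate $j$ times in $t$ and test with $X^{(j+1)}=\partial_t^{j+1}X$. The leading terms give the derivative of an energy which controls $\|X^{(j+1)}\|^2+\|X^{(j)}\|_{\mathcal V}^2$ modulo $\|X^{(j)}\|^2$. The damping has a good sign, and the leading term in $\mathfrak s$ vanishes.

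We integrate by parts in time in the source term, in the terms which pair $X^{(j+1)}$ with $X^{(i)}$ for $i<j$, and in $\int_{\Gamma_1}R_tz^{(j)}\phi^{(j+1)}$. In $\int_\Omega\phi^{(j)}(kW)_t\cdot\nabla\phi^{(j+1)}$ we integrate by parts in space. All other terms are bounded directly. Induction on $j$ and Gronwall's lemma give uniform bounds, and hence a solution $X\in C^\infty([0,T];\mathcal V)$ vanishing to infinite order at $t=0$.

Now $\phi$ solves a conormal problem for the elliptic operator $\div((G-kW\otimes W)\nabla\cdot)$, and $z$ solves a biharmonic equation on $\mathbb T^2$. By elliptic regularity, $X\in C^\infty([0,T];H^l\times H^{l+1})$ implies the same statement for $l+1$. Thus $X$ is smooth.
\end{proof}

\begin{Proposition}\label{Plocal}
(i) Smooth compatible data satisfying \eqref{small} generate a smooth solution on some interval $[0,T]$.

(ii) Two smooth solutions with the same data coincide as long as one of them is admissible.

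(iii) A smooth solution on a bounded interval $[0,T)$ with $E_3\leq\epsilon_2$ extends smoothly beyond $T$.
\end{Proposition}

\begin{proof}
(i) We use the following form of the Nash--Moser theorem \cite[Theorems~II.3.1.1 and~III.1.1.1]{H}. A smooth tame map between tame Fr\'echet spaces is locally invertible if its derivative is invertible at each point of an open set and the inverses form a continuous tame family.

Take $X=(W,h,w)$ as the unknown, with $v=\eta_t+(\nabla\eta)W$. The kinematic condition is then the linear constraint $W_3|_{\partial\Omega}=0$. Let $\mathcal N(X)$ be the residual of the first two lines of \eqref{sys}. By compatibility and Borel's lemma, there is a smooth $X_0$ which has the given data, satisfies the constraint, and makes $\mathcal N(X_0)$ flat. It is admissible on a short interval $[0,T]$. Consider the map $X\mapsto\mathcal N(X_0+X)$, from flat functions satisfying the constraint to flat functions, graded by the $C^j$ norms.

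These spaces are tame. Indeed, extension in $t$ and $x_3$ makes the flat functions a tame direct summand of the smooth functions on the product of $[0,T+1]$ and a torus which vanish to infinite order at both ends; see \cite[Section~II.1.3]{H}. The constraint again defines a direct summand, as we see by subtracting from $W_3$ the linear interpolant of its boundary values. The map is smooth and tame, being composed of differential operators, a trace, and $D$.

For a variation $(\dot W,r,z)$, the variation of $v$ is
\[
u=Q(x_3z/\ell)\,e_3+(\nabla\eta)\dot W .
\]
The constraint on $\dot W$ is equivalent to $u\cdot\nu=Qz$ on $\Gamma_1$ and $u_3=0$ on $\Gamma_0$. Thus the derivative of $\mathcal N$ is the system \eqref{lin} with $g=0$, up to interior terms which are linear in $(u,r,z,\bd z)$ with coefficients $C(x_3,V,\partial V)$. These terms are of lower order. By Lemma~\ref{Llin}, the derivative has a tame inverse for all $X$ near zero. The inverse is continuous in $X$ by \eqref{tame} and the resolvent identity.

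The range of the map therefore contains a neighborhood of $\mathcal N(X_0)$. Let $\chi\in C_c^\infty(\mathbb R)$ equal one near zero. By flatness, $(1-\chi(t/\tau))\mathcal N(X_0)\to\mathcal N(X_0)$ in $C^\infty$ as $\tau\to0$. For small $\tau$ this function has a preimage, which solves \eqref{sys} near $t=0$.

(ii) The difference $\Xi=(u,r,z)$ solves \eqref{lin} with the coefficients of the admissible solution, and $\|f_1\|+\|f_2\|\lec e(\Xi)$. Moreover, $g=u_\hh\cdot\nabla_\hh(x_3z/\ell)$, and $f_3$ is the trace of a smooth multiple of $r^2$. Each factor in these products has bounded first derivatives, so $|g|_1+\|f_3\|\lec e(\Xi)$. Lemma~\ref{Lenergy} and Gronwall's lemma give $\Xi=0$.

(iii) For $t\geq T/2$, apply \eqref{high} with $t_0=T/2$, and Lemma~\ref{Lprod}(ii) with $I=[0,t]$. This gives a linear Gronwall inequality for $\sup_{[0,t]}E_j$. Hence every $E_j$ is bounded, and the solution is smooth on $[0,T]$. Its values at $T$ are compatible and satisfy \eqref{small}, so (i) applies. The two pieces join smoothly because the equations determine all time derivatives at $T$.
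\end{proof}

\section{Decay of the acoustic part}\label{sec7}

In this section functions are complex valued. Let $\HH$ be the space of
\[
Y=(\nabla\phi,r,z,y)\in L^2(\Omega)^3\times L^2(\Omega)\times H^2(\Gamma_1)\times L^2(\Gamma_1),\qquad \int_\Omega r+\int_{\Gamma_1}z=0,
\]
where $\phi\in H^1(\Omega)$, with the Hilbert norm
\[
\|Y\|_\HH^2=\|r+U\cdot\nabla\phi\|^2+m\|y\|^2+\qq(\phi,z).
\]
By Lemma~\ref{Lcoer}, it is equivalent to the product norm. The linearization at the uniform stream is $Y_t=AY$, where
\[
AY=\Bigl(-\nabla(r+U\cdot\nabla\phi),\ -U\cdot\nabla r-\Delta\phi,\ y,\ m^{-1}\bigl(r|_{\Gamma_1}-B\Delta_\hh^2z-Dy\bigr)\Bigr),
\]
with the boundary conditions $\partial_3\phi=y+U\cdot\nabla z$ on $\Gamma_1$ and $\partial_3\phi=0$ on $\Gamma_0$.

More precisely, $\HH$ is the orthogonal sum of the spaces $\HH_\xi$ of horizontal Fourier modes. We define $A_\xi$ on the elements of $\HH_\xi$ which have $\phi\in H^2$ and $r\in H^1$ and satisfy the boundary conditions, and we set $A=\bigoplus_\xi A_\xi$. The computation in Step~2 of Lemma~\ref{Lenergy}, which has no errors when the coefficients are constant, gives
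\begin{equation}\label{diss}
{\rm Re}\,(A_\xi Y,Y)_\HH=-d(\xi)|y|^2 .
\end{equation}

\begin{Lemma}\label{Lres}
If $d(\xi)>0$ and $\lambda\in\mathbb R$, then $i\lambda-A_\xi$ is invertible, and
\[
\|(i\lambda-A_\xi)^{-1}\|\lec(1+|\lambda|)^{6-2\theta}
\]
uniformly in $\xi$ and $\lambda$.
\end{Lemma}

\begin{proof}
The equation $(i\lambda-A_\xi)Y=F$ is a boundary value problem for an ODE on $(0,\ell)$. After solving the ODE with the condition at $x_3=0$, we are left with a square linear system for finitely many constants. It is therefore enough to prove the bound. We omit the subscript $\HH$. By \eqref{diss},
\begin{equation}\label{ybound}
d(\xi)|y|^2\leq\|F\|\|Y\| .
\end{equation}

\emph{Case 1: $\xi=0$.} The functions $r\pm\phi'$ satisfy $\|(r\pm\phi')'\pm i\lambda(r\pm\phi')\|\lec\|F\|$. At the top, $\phi'(\ell)=y$ and $|r(\ell)|\lec(1+|\lambda|)|y|+\|F\|$. Integrating from $x_3=\ell$ and using $z=-\int_0^\ell r$, we obtain $\|Y\|\lec(1+|\lambda|)|y|+\|F\|$. By \eqref{ybound}, $\|Y\|\lec(1+|\lambda|)^2\|F\|$.

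For $\xi\neq0$, write $F=(\nabla f_1,f_2,f_3,f_4)$ and $\lambda_*=\lambda+U\cdot\xi$. The equations are
\begin{equation}\label{res}
\begin{aligned}
&r=f_1-i\lambda_*\phi,\qquad \phi''+(\lambda_*^2-|\xi|^2)\phi=f_0:=f_2-i\lambda_*f_1,\\
&\phi'(0)=0,\qquad \phi'(\ell)=y+i(U\cdot\xi)z,\\
&i\lambda z=y+f_3,\qquad r(\ell)=(i\lambda m+d(\xi))y+B|\xi|^4z-mf_4 .
\end{aligned}
\end{equation}
Note that $\|Y\|\sim\|\phi'\|+|\xi|\|\phi\|+\|r\|+|\xi|^2|z|+|y|$, and similarly for $F$. Let $\kappa>0$ be a small constant.

\emph{Case 2: $\xi\neq0$ and $|\lambda|\leq\kappa|\xi|$.} Here $\|f_0\|\lec\|F\|$. Multiply the ODE by $-\bar\phi$ and integrate. Multiply the last equation by $\bar z$, and substitute $r(\ell)=f_1(\ell)-i\lambda_*\phi(\ell)$. Replacing $\lambda_*$ by $U\cdot\xi$ on the left sides costs $O(\kappa\|Y\|^2)$. Adding the real parts and using $|\lambda|+d(\xi)\lec|\xi|^2$, we obtain
\[
\qq(\phi,z)\lec\kappa\|Y\|^2+(|y|+\|F\|)\|Y\| .
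\]
Also $\|r\|\lec|\xi|\|\phi\|+\|F\|$. For a sufficiently small $\kappa$, which we now fix, Lemma~\ref{Lcoer} yields $\|Y\|\lec|y|+\|F\|$. Then $\|Y\|\lec\|F\|$ by \eqref{ybound}.

\emph{Case 3: $\xi\neq0$ and $|\lambda|\geq\kappa|\xi|$.} Now $|\lambda|\gtrsim1$ and $\|f_0\|\lec|\lambda|\|F\|$. The last two lines of \eqref{res} control the Cauchy data on the plate:
\begin{equation}\label{cauchy}
|\xi||z|+|\phi'(\ell)|\lec|y|+|\xi|^{-2}\|F\|,\qquad |r(\ell)|\lec(|\lambda|+|\xi|^3)|y|+|\lambda|\|F\| .
\end{equation}
We claim that
\begin{equation}\label{side}
\|\phi'\|+|\lambda|\|\phi\|\lec|r(\ell)|+|\lambda||\phi'(\ell)|+\lambda^2\|F\| .
\end{equation}
If $\lambda_*^2-|\xi|^2\leq-1$, testing the ODE with $\bar\phi$ gives $\|\phi\|_{H^1}\lec|\phi'(\ell)|+\|f_0\|$, which implies \eqref{side}. Otherwise, let $n=(2+\lambda_*^2-|\xi|^2)^{1/2}$, so that $1\leq n\lec|\lambda|$. Solving the ODE from $x_3=\ell$ by variation of constants, we get
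\[
\|\phi'\|+n\|\phi\|\lec n|\phi(\ell)|+|\phi'(\ell)|+\|f_0\| .
\]
In this case $|\lambda_*|\gtrsim|\xi|$, and hence $|\lambda_*|\gtrsim|\lambda|$. Thus $|\lambda||\phi(\ell)|\lec|r(\ell)|+\|F\|$. Multiplying the last display by $|\lambda|/n$ proves \eqref{side}.

Combining \eqref{cauchy}, \eqref{side}, and the formula for $r$, and then using \eqref{ybound} and \eqref{damp}, we arrive at
\[
\|Y\|\lec(|\lambda|+|\xi|^3)|y|+\lambda^2\|F\|\lec|\lambda|^{3-\theta}\|F\|^{1/2}\|Y\|^{1/2}+\lambda^2\|F\| .
\]
Young's inequality completes the proof.
\end{proof}

Let $\Pi$ be the orthogonal projection of $\HH$ onto the sum of those $\HH_\xi$ for which $d(\xi)>0$. Thus $\Pi=I$ if $d(0)>0$. In the next lemma, only time derivatives are lost. This matters because the nonlinear terms satisfy no boundary conditions.

\begin{Lemma}\label{Ldecay}
Let $Y$ be a smooth solution of $Y_t=AY+F$ with values in $\HH$, and let $n=s-4$. Then
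\[
\|\Pi Y(t)\|_\HH\lec\frac{\|\partial_t^nY(0)\|_\HH}{(1+t)^{\sigma}}+\sum_{i<n}\|\partial_t^iF(t)\|_\HH+\int_0^t\frac{\|\partial_t^nF(\tau)\|_\HH}{(1+t-\tau)^{\sigma}}\,d\tau .
\]
\end{Lemma}

\begin{proof}
We restrict $A$ to $\Pi\HH$. There it is dissipative and invertible, so it generates a contraction semigroup. The theorem of Borichev and Tomilov \cite[Theorem~2.4]{BT} states the following. If $A$ generates a bounded semigroup on a Hilbert space, has no spectrum on $i\mathbb R$, and satisfies $\|(i\lambda-A)^{-1}\|=O(|\lambda|^\gamma)$ as $|\lambda|\to\infty$, then $\|e^{tA}A^{-1}\|=O(t^{-1/\gamma})$. By Lemma~\ref{Lres}, we may take $\gamma=6-2\theta$, and therefore
\[
\|e^{tA}A^{-n}\|\leq\|e^{tA/n}A^{-1}\|^n\lec(1+t)^{-\sigma}.
\]
The constant is uniform on compact sets of pairs $(U,\ell)$ satisfying \eqref{stab}. To see this, apply the theorem to the direct sum of the corresponding operators.

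Iterating $Y=A^{-1}(Y_t-F)$ gives $Y=A^{-n}\partial_t^nY-\sum_{i<n}A^{-i-1}\partial_t^iF$. It remains to insert Duhamel's formula for $\partial_t^nY$.
\end{proof}

\begin{Remark}
The threshold \eqref{stab} is sharp for linear decay. If $|U|<1$ and equality holds for some $\xi$, then by \eqref{cosh} the form $\qq$ has a null vector at this frequency. Together with $r=-U\cdot\nabla\phi$ and $y=0$, it is a nonzero stationary solution. If the inequality is reversed for some $\xi$, or if $|U|>1$, the quadratic form defining $\|Y\|_\HH^2$ is negative on some Fourier mode. By \eqref{diss} it does not increase in time, so the corresponding solution cannot tend to zero.
\end{Remark}

\section{Vorticity and div-curl estimates}\label{sec8}

Consider a smooth solution of \eqref{sys} on $[0,T]$, where $T\geq1$. Assume \eqref{norm}, $E_3\leq\epsilon_2$, and $\epsilon=E_s(0)\leq1$. Define
\[
M_j(t)=\sup_{[t-1,t]}E_j\quad\text{for }t\geq1,\qquad M_j(t)=M_j(1)\quad\text{for }t\leq1 .
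\]
By Lemma~\ref{Lprod}(ii), we have
\begin{equation}\label{RM}
\|\RR_j(t)\|\lec M_3(t)M_j(t),\qquad j\geq3,
\end{equation}
uniformly in $t$. The vortical part of the solution is measured by
\[
\Phi(t)=|\omega|_2+\Bigl|\int_{\Gamma_0}(v-U)_\hh\Bigr| .
\]

\begin{Lemma}\label{Lvort}
We have $\Phi(t)\lec\delta\exp\bigl(C\int_0^tE_3\bigr)$.
\end{Lemma}

\begin{proof}
By \eqref{vort} and the Sobolev inequalities, $\|Q\partial^\beta\omega\|\lec E_3|\omega|_2$ for $|\beta|\leq2$. On $\Gamma_0$, the momentum equation reads
\[
\partial_tv_\hh+\omega_3v_\hh^\perp+\nabla_\hh\bigl(h+|v_\hh|^2/2\bigr)=0,
\]
where $v_\hh^\perp=(-v_2,v_1)$ and $\omega_3=\partial_1v_2-\partial_2v_1$ has mean zero. Hence
\[
\Bigl|\frac{d}{dt}\int_{\Gamma_0}v_\hh\Bigr|=\Bigl|\int_{\Gamma_0}\omega_3(v-U)_\hh^\perp\Bigr|\lec E_3|\omega|_2 .
\]
It follows that $\Phi(t)\lec\Phi(0)+\int_0^tE_3\Phi$. Finally, $\Phi(0)\lec\delta$ by \eqref{norm} and \eqref{vort}.
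\end{proof}

\begin{Lemma}\label{Llow}
If $d(0)>0$, then
\begin{equation}\label{low}
E_3(t)\lec\frac{\epsilon}{(1+t)^{\sigma}}+\Phi(t)+M_3(t)M_s(t)+\int_0^t\frac{M_3(\tau)M_s(\tau)}{(1+t-\tau)^{\sigma}}\,d\tau .
\end{equation}
If $d(0)=0$, the same holds with $\delta_*+\int_0^tM_3M_s$ added to the right side.
\end{Lemma}

\begin{proof}
We first make the kinematic condition linear. The field
\[
u=v-U-\bigl((v-U)_\hh\cdot\nabla_\hh\psi\bigr)e_3
\]
satisfies $u_3=w_t+U\cdot\nabla w$ on $\Gamma_1$ and $u_3=0$ on $\Gamma_0$. Moreover,
\begin{equation}\label{const}
\begin{aligned}
&u_t+U\cdot\nabla u+\nabla h=n_1,\qquad h_t+U\cdot\nabla h+\div u=n_2,\\
&mw_{tt}+B\Delta_\hh^2w+Dw_t=h+n_3,
\end{aligned}
\end{equation}
where $n_1,n_2$ are of the form $\RR_1$ and $n_3$ is of the form $\RR_0$.

Let $\mm=\int_\Omega h+\int_{\Gamma_1}w$, so that $\mm_t=\int_\Omega n_2$. Conservation of mass and \eqref{norm} give $\int_\Omega(JR-1)=0$. Since $JR-1=h+w/\ell+\RR_0$, we conclude that $\mm=\int_\Omega\RR_0$.

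Let $\mathbb P$ be the Leray projection onto divergence-free fields tangent to $\partial\Omega$. It commutes with $\bd$. Then
\[
Y=\bigl((I-\mathbb P)u,\ h,\ w-\mm,\ w_t\bigr),\qquad F=\Bigl((I-\mathbb P)n_1,\ n_2,\ -\int_\Omega n_2,\ m^{-1}n_3|_{\Gamma_1}\Bigr)
\]
take values in $\HH$ and satisfy $Y_t=AY+F$. For $|\beta|\leq s-1$, we have $\|\bd^\beta Y(0)\|_\HH\lec\epsilon$ and
\[
\|\bd^\beta F\|_\HH\lec\|\RR_s\|\lec M_3M_s .
\]
Lemma~\ref{Ldecay} thus bounds $\|\Pi\bd^\alpha Y\|_\HH$, for $|\alpha|\leq3$, by the right side of \eqref{low}.

Next, let $b=\mathbb Pu$. We use the div-curl estimate
\[
\|b\|_{H^3}\lec\|\curl b\|_{H^2}+\Bigl|\int_{\Gamma_0}b_\hh\Bigr| .
\]
It follows by compactness from the usual one~\cite{BB}, in which the last term is $\|b\|$, because the only tangent fields with zero curl and divergence are the horizontal constants. Here $\curl b=\curl u=\omega+\RR_1$ and $\int_{\Gamma_0}b_\hh=\int_{\Gamma_0}(v-U)_\hh$. Time derivatives are obtained from $b_t=-U\cdot\nabla b+\mathbb Pn_1$. Therefore,
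\[
\sum_{|\alpha|\leq3}\bigl(\|\bd^\alpha b\|+|\bd^\alpha\mm|\bigr)\lec\Phi+\|\RR_3\| .
\]
If $d(0)>0$, these bounds and \eqref{recover} with $j=3$ prove \eqref{low}.

If $d(0)=0$, we must also estimate $\langle Y\rangle=(I-\Pi)Y$. Averaging \eqref{const} horizontally shows that $\|\partial_t^i\langle Y\rangle(0)\|_\HH\lec\delta_*$ for $i\leq3$. By \eqref{diss}, $\|\partial_t^i\langle Y\rangle(t)\|_\HH\lec\delta_*+\int_0^tM_3M_s$, as claimed.
\end{proof}

\section{Final estimate}\label{sec9}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume that $\epsilon>0$. As long as $E_s\leq\epsilon_2$, Lemmas~\ref{Lhigh} and~\ref{Lprod}(i) give $E_s(t)\lec\epsilon+\int_0^tE_s^2$. By Proposition~\ref{Plocal}, for small $\epsilon$ the solution exists on $[0,2]$ and satisfies $E_s\lec\epsilon$ there.

Suppose now that it exists on $[0,T]$, where $T\geq2$, and that
\begin{equation}\label{boot}
\sup_{[0,T]}E_3\leq\epsilon_2,\qquad \int_0^TM_3\leq1 .
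\end{equation}
All constants below are independent of $T$. By \eqref{high} and \eqref{RM}, we have $E_j(t)\lec M_j(t_0)+\int_{t_0}^tM_3M_j$ for $1\leq t_0\leq t$. Gronwall's lemma, applied to $\sup_{[t_0-1,t]}E_j$, gives
\begin{equation}\label{bounded}
M_j(t)\lec M_j(t_0),\qquad 1\leq t_0\leq t\leq T,\quad j\geq3 .
\end{equation}
In particular, $M_s\lec\epsilon$. Also, $\Phi\lec\delta$ by Lemma~\ref{Lvort}.

Set
\[
\Lambda=\sup_{0\leq t\leq T}\frac{E_3(t)}{\epsilon(1+t)^{-\sigma}+\delta},
\]
so that $M_3(t)\lec\Lambda(\epsilon(1+t)^{-\sigma}+\delta)$. Since $\sigma>1$,
\[
\int_0^t\frac{\epsilon(1+\tau)^{-\sigma}+\delta}{(1+t-\tau)^{\sigma}}\,d\tau\lec\epsilon(1+t)^{-\sigma}+\delta .
\]
Thus \eqref{low} yields $\Lambda\lec1+\epsilon\Lambda$, and $\Lambda\lec1$ if $\epsilon_0$ is small. This proves \eqref{main} on $[0,T]$. It also gives
\[
\sup_{[0,T]}E_3\lec\epsilon,\qquad \int_0^TM_3\lec\epsilon+\delta T ,
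\]
which strictly improves \eqref{boot} when $\epsilon_0$ and $\delta T$ are small. Part (i) follows from Proposition~\ref{Plocal} by a continuity argument.

If $\delta=0$, then \eqref{boot} and \eqref{bounded} hold for every $T$, so each $E_j$ is bounded on $[0,\infty)$. Since $E_3\to0$, the interpolation inequality \eqref{interp} shows that $E_j\to0$ for every $j$. The conditions \eqref{norm} and $\omega=0$ persist, by conservation of mass and Lemma~\ref{Lvort}. For any $j\geq s$, we may therefore apply part (i) with $j$ in place of $s$, starting from a sufficiently late time. This gives $E_3(t)=O(t^{-(j-4)/(6-2\theta)})$. Since $j$ is arbitrary, another application of \eqref{interp} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Assume \eqref{boot}. As before, we have \eqref{bounded}, $M_s\lec\epsilon$, and $\Phi\lec\delta$. For a large constant $K$, let $t_0=1/(K\epsilon)$ and
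\[
\Lambda=\sup_{0\leq t\leq\min\{T,t_0\}}\frac{E_3(t)}{\epsilon(1+t)^{-\sigma}+K\delta_*}.
\]
We take $\epsilon_0\leq1/(2K)$, so that $t_0\geq2$. Since $\epsilon^2\leq\delta_*$, the additional integral in Lemma~\ref{Llow} satisfies
\[
\int_0^tM_3M_s\lec\epsilon\Lambda(\epsilon+K\delta_*t_0)\lec\Lambda\delta_*,\qquad t\leq\min\{T,t_0\}.
\]
Hence $\Lambda\lec1+(\epsilon+K^{-1})\Lambda$, with a constant independent of $K$. Fixing $K$ large and then $\epsilon_0$ small, we get $\Lambda\lec1$.

If $T>t_0$, then $M_3(t_0)\lec\epsilon^{1+\sigma}+\delta_*\lec\delta_*$, and \eqref{bounded} with $j=3$ extends this bound to $[t_0,T]$. In either case, \eqref{main} holds on $[0,T]$ with $\delta_*$ in place of $\delta$. We conclude as in the previous proof.
\end{proof}

\section{Breakdown for data small in weaker norms}\label{sec10}

We follow the argument of Lax~\cite{L} along a characteristic which is reflected many times.

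\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume that $s'\geq2$. Fix $0<\vartheta<5/2-s'$ and $\chi\in C_c^\infty(\mathbb R)$ with $|\chi'|\leq1$ and $\chi'(0)=-1$. For small $\kappa>0$, let
\[
\alpha=\kappa^{1-\vartheta},\qquad v_0=\alpha\kappa\,\chi\Bigl(\frac{x_3-\ell/2}{\kappa}\Bigr)e_3 .
\]
Then $\|v_0\|_{C^1}\lec\alpha$ and $\|v_0\|_{H^{s'}}\lec\kappa^{5/2-s'-\vartheta}$, and both tend to zero with $\kappa$.

As long as a smooth solution is admissible, it coincides with its horizontal translates, by Proposition~\ref{Plocal}(ii). It is then independent of $x_\hh$, and $v_\hh=0$. Write $v$ for $v_3$. In the Lagrangian mass coordinate $y\in[0,\ell]$, the system reads
\[
v_t+p_y=0,\qquad p_t+Z^2v_y=0,\qquad v|_{y=0}=0,\qquad \bigl(mv_t+d(0)v-p\bigr)|_{y=\ell}=0,
\]
where $Z=\rho\sqrt{p'(\rho)}$ is regarded as a function of $p$. Here $v|_{y=\ell}=w_t$ and $\ell+w=\int_0^\ell\rho^{-1}dy$. The energy identity is
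\begin{equation}\label{planar}
\frac{d}{dt}\biggl(\int_0^\ell\Bigl(\frac{v^2}{2}+\int_0^p\frac{\varrho\,d\varrho}{Z(\varrho)^2}\Bigr)dy+\frac m2w_t^2\biggr)=-d(0)w_t^2 .
\end{equation}
In particular, $\|v\|+\|p\|+|w_t|\lec\alpha\kappa^{3/2}$.

Introduce the Riemann invariants $I_\pm=v\pm\int_0^pZ^{-1}$ and set $S_\pm=Z^{1/2}\partial_yI_\pm$. A direct computation gives
\[
(\partial_t\pm Z\partial_y)S_\pm=-\tfrac12Z^{1/2}Z'S_\pm^2,\qquad v_t=\tfrac12Z^{1/2}(S_--S_+).
\]
Since $Z'(0)=1+p''(1)/2>0$, we have $\frac12Z^{1/2}Z'\geq c_0>0$ for small $|p|$. The boundary conditions give $S_+=S_-$ at $y=0$ and $S_-=S_++O(|v|+|p|)$ at $y=\ell$.

Suppose that a smooth solution exists on $[0,T_1]$, where $T_1=2/(c_0\alpha)$. We claim that on this interval
\begin{equation}\label{amp}
\|(v,p)\|_{L^\infty}\leq\alpha\kappa^{1-\vartheta/2}.
\end{equation}
While \eqref{amp} holds, the solution remains admissible. A characteristic is reflected $O(1/\alpha)$ times before $T_1$, so the jumps of $S_\pm$ along it add up to $O(\kappa^{1-\vartheta/2})=o(\alpha)$. Between reflections $S_\pm$ does not increase. Hence $S_\pm\leq2\alpha$.

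Define $f$ on the circle of length $2\ell$ by $f(y)=I_+(y)$ and $f(-y)=-I_-(y)$ for $0<y<\ell$. It satisfies $f'\leq3\alpha$, apart from one jump of size $2|w_t|$. If $|f|$ takes a value $M\geq8|w_t|$, then $|f|\geq M/2$ on an adjacent interval of length at least $\min\{M/(12\alpha),\ell\}$. Therefore,
\[
\|f\|_{L^\infty}\lec\alpha^{1/3}\|f\|^{2/3}+\|f\|+|w_t|\lec\alpha\kappa .
\]
For small $\kappa$ this improves \eqref{amp}, and the claim follows by continuity.

Finally, let $S$ be the value of $S_\pm$ along a reflected characteristic starting at $y=\ell/2$. Then $S(0)=-\alpha$, and $S\leq-\alpha/2$ on $[0,T_1]$. Between reflections $(1/S)'\geq c_0$, and the jumps of $1/S$ add up to $o(1/\alpha)$. Thus
\[
\frac1{S(T_1)}\geq-\frac1\alpha+c_0T_1-o\Bigl(\frac1\alpha\Bigr)>0,
\]
which is a contradiction.
\end{proof}

If $d(0)=0$, then \eqref{planar} shows that vertical plane waves conserve their energy. The assumption $d(0)>0$ is therefore necessary for the decay in Theorem~\ref{T1}.

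\end{document}
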